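# A short proof of the equivalence of the local and global $L^p$-Brunn–Minkowski inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Putterman proved that, for each dimension and each $p\in[0,1)$, the $L^p$-Brunn–Minkowski inequality for symmetric convex bodies is equivalent to its local form. We give a short proof based on Hölder's inequality. We replace the maximum that defines a Wulff shape by an $L^q$ mean and differentiate the volume twice, once through the support function and once through the radial function. The same variance appears in both computations, with opposite signs. Eliminating it gives concavity up to an error $O(1/q)$.

## 1. Introduction

A *body* is an origin-symmetric compact convex subset of $\mathbb R^n$ with nonempty interior. We write $|K|$, $h_K$, $\|\cdot\|_K$ and $S_K$ for its volume, support function, norm and surface area measure, and $V$ for mixed volume.

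Fix $p\in[0,1)$. Put $\phi(r)=r^p/p$ if $p>0$, and $\phi(r)=\log r$ if $p=0$. For bodies $K,L$ and $t\in[0,1]$, define $w_t:S^{n-1}\to(0,\infty)$ by
$$\phi(w_t)=(1-t)\,\phi(h_K)+t\,\phi(h_L).$$
The $L^p$-combination $(1-t)K+_p tL$ is the Wulff shape
$$K_t=\{x:\ \langle x,u\rangle\le w_t(u)\ \text{ for all }u\in S^{n-1}\}.$$
The *global* $L^p$-Brunn–Minkowski inequality, conjectured by Böröczky, Lutwak, Yang and Zhang [1], is
$$\phi(|K_t|^{1/n})\ \ge\ (1-t)\,\phi(|K|^{1/n})+t\,\phi(|L|^{1/n}),\qquad 0\le t\le1. \tag{G}$$
For $p=0$ this is the log-Brunn–Minkowski inequality. The *local* inequality, studied by Colesanti, Livshyts and Marsiglietti [3] and by Kolesnikov and Milman [6], is
$$|K|\left(n(n-1)V(L[2],K[n-2])+(1-p)\int\frac{h_L^2}{h_K}\,dS_K\right)\le n(n-p)\,V(L,K[n-1])^2. \tag{L}$$

**Theorem** (Putterman [9, Theorem 1.7]). *Fix $n$ and $p\in[0,1)$. Then (L) holds for all bodies $K,L\subset\mathbb R^n$ if and only if (G) holds for all bodies $K,L\subset\mathbb R^n$.*

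For $n=1$ both inequalities are identities, so we assume $n\ge2$.

### Earlier proofs

Kolesnikov and Milman [6] showed that (G) implies (L). They proved the converse for pairs such that every $K_t$ is of class $C^2_+$, and conjectured it in general. The difficulty is that $K_t$ can develop singularities even when $K$ and $L$ are smooth. I know of three routes to the general case.

1. **Polytopes.** Putterman [9] approximates $K$ and $L$ by strongly isomorphic polytopes and computes the second derivative of $|K_t|$ from the facets and ridges. He shows that the face structure of $K_t$ changes only finitely often, and crosses these changes using Alexandrov's variational lemma. Hosle, Kolesnikov and Livshyts [4] extended this method to other measures.

2. **Monge–Ampère equations.** Chen, Huang, Li and Liu [2] pass from local to global uniqueness in the $L^p$-Minkowski problem by PDE methods. Together with [6], this also gives the theorem; see [9, §1.2].

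3. **Proving (G) outright.** A 2026 OpenAI preprint [8] presents a proof of (G) in all dimensions, which makes both sides of the equivalence true. It uses moment measures, elliptic regularity, a density theorem and a tensor estimate.

### What is new

For an even integer $q\ge2$, let $B_t=B_{t,q}$ be the unit ball of the norm
$$\|x\|_t=\left(\int_{S^{n-1}}\Big(\frac{\langle x,u\rangle}{w_t(u)}\Big)^q\,d\sigma(u)\right)^{1/q}, \tag{1}$$
where $\sigma$ is the uniform probability measure. These bodies are smooth for all $t$, whatever $K$ and $L$ are, and they decrease to $K_t$ as $q\to\infty$. The new step is the Proposition in Section 3, which shows that (L) implies
$$\frac{d^2}{dt^2}\,\phi(|B_t|^{1/n})\le \frac{C}{q}$$
with $C$ independent of $t$ and $q$.

The volume of a nonsmooth body is therefore never differentiated. The proof needs no polytopes, no analysis of singular times, no Alexandrov lemma and no PDE. It does not even use the classical Brunn–Minkowski inequality. Beyond calculus and Hölder's inequality, it relies only on the textbook facts (F1)–(F3) below.

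Several ingredients have precedents. Up to scaling, the bodies (1) are polar $L^q$-centroid bodies in the sense of Lutwak and Zhang [7]. A related smoothing by even powers is used in [8, §2] to reduce (G) to a variance inequality, which is then proved directly. Kolesnikov, Livshyts and Rotem [5] relate the local inequality to variance inequalities for homogeneous potentials. Lemma 2 and Section 4 are the known second-variation argument of [3, 6], and we include their proofs.

## 2. Two second-derivative formulas

Dots denote derivatives in $t$. For a positive $C^2$ function $g(t)$, set
$$\mathcal Dg=\frac{\ddot g}{g}-(1-p)\Big(\frac{\dot g}{g}\Big)^2,\qquad\text{so that}\qquad \frac{d^2}{dt^2}\,\phi(g)=g^p\,\mathcal Dg.$$
Thus $\mathcal Dw_t(u)=0$ for every $u$, and $\mathcal D(cg)=\mathcal Dg$ for constants $c>0$. If $g_1\le g_2$ with equality at an interior point $\tau$, then $\dot g_1=\dot g_2$ and $\ddot g_1\le\ddot g_2$ at $\tau$. Hence $\mathcal Dg_1\le\mathcal Dg_2$ at $\tau$.

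**Lemma 1.** *Let $\mu$ be a probability measure on a compact space. Let $g_t$ be positive functions on that space, with $g,\dot g,\ddot g$ jointly continuous and $g_\tau\equiv1$. For $s\ne0$, put $m(t)=(\int g_t^s\,d\mu)^{1/s}$. Then, at $t=\tau$,*
$$\dot m=\int\dot g\,d\mu,\qquad \mathcal Dm=\int\mathcal Dg\,d\mu+(s-p)\operatorname{Var}_\mu(\dot g).$$

*Proof.* Differentiating $m^s=\int g^s\,d\mu$ once at $\tau$ gives the first identity. Differentiating twice gives
$$\mathcal Dm+(s-p)\,\dot m^2=\int\big(\mathcal Dg+(s-p)\,\dot g^2\big)\,d\mu.\qquad\square$$

Call a body *smooth* if its boundary is $C^\infty$ and has positive Gauss curvature. We use the following standard facts; see [10, §§2.5, 3.4, 4.2, 5.1–5.3] and [6, §4.1].

* **(F1)** The Gauss map $\nu:\partial K\to S^{n-1}$ of a smooth body is a diffeomorphism. The support functions of smooth bodies are exactly the positive even $h\in C^\infty(S^{n-1})$ with $\nabla^2h+hI>0$, where $\nabla^2$ is the spherical Hessian. This condition is open in the $C^2$ norm.

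* **(F2)** The mixed volume of smooth bodies, as a function of their support functions, extends to a continuous symmetric $n$-linear form on $C^2(S^{n-1})$. It satisfies $V(f,h_K[n-1])=\frac1n\int f\,dS_K$.

* **(F3)** Smooth bodies are dense in the Hausdorff metric. In this metric, mixed volumes are continuous and $S_K$ is weakly continuous.

The *cone measure* of a smooth body $K$ is the probability measure
$$d\kappa(x)=\frac{\langle x,\nu(x)\rangle}{n|K|}\,d\mathcal H^{n-1}(x)\qquad\text{on }\partial K.$$
The map $(s,x)\mapsto sx$ on $(0,\infty)\times\partial K$ has Jacobian $s^{n-1}\langle x,\nu(x)\rangle$. So for every body $B$ we have the polar coordinate formula
$$|B|=|K|\int_{\partial K}\|x\|_B^{-n}\,d\kappa(x). \tag{2}$$
For a continuous function $F$ on the sphere, write
$$\mathbb E_KF=\int_{\partial K}F(\nu(x))\,d\kappa(x)=\frac1{n|K|}\int F\,h_K\,dS_K.$$
For $f\in C^\infty(S^{n-1})$ and $h=h_K$, put
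$$Q_K(f)=(n-1)\,\frac{V(f,f,h[n-2])}{|K|}+(1-p)\,\mathbb E_K\frac{f^2}{h^2}-(n-p)\Big(\mathbb E_K\frac fh\Big)^2.$$
For smooth $K$ and $L$, inequality (L) divided by $n|K|^2$ reads $Q_K(h_L)\le0$.

**Lemma 2.** *Let $B_t$ be smooth bodies whose support functions $h_t(u)$ are smooth in $(t,u)$, and let $R(t)=|B_t|^{1/n}$. Then*
$$\mathcal DR=\mathbb E_{B_t}\,\mathcal Dh_t+Q_{B_t}(\dot h_t). \tag{3}$$
*If (L) holds for all bodies, then $\mathcal DR\le\mathbb E_{B_t}\,\mathcal Dh_t$.*

*Proof.* Differentiate $R^n=V(h_t,\dots,h_t)$ once and twice, and divide by $nR^n$. By (F2),
$$\frac{\dot R}R=\mathbb E_{B_t}\frac{\dot h}h,\qquad
\mathcal DR+(n-p)\Big(\frac{\dot R}R\Big)^2=\mathbb E_{B_t}\frac{\ddot h}h+(n-1)\,\frac{V(\dot h,\dot h,h[n-2])}{|B_t|}.$$
Substituting $\ddot h/h=\mathcal Dh+(1-p)(\dot h/h)^2$ gives (3).

Now assume (L), and let $K$ be smooth and $f$ smooth and even. Replacing $f$ by $f+ch_K$ adds $2c\,\mathbb E_K(f/h_K)+c^2$ to each of the three quantities in $Q_K(f)$. Their coefficients sum to $(n-1)+(1-p)-(n-p)=0$, so $Q_K(f)=Q_K(f+ch_K)$. For large $c$, the function $f+ch_K$ is the support function of a smooth body, by (F1). Hence $Q_K(f)\le0$. Apply this with $K=B_t$ and $f=\dot h_t$. $\square$

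## 3. Local implies global

Let $K,L$ be arbitrary bodies. Define $B_t$ by (1), and put
$$R(t)=|B_t|^{1/n},\qquad h_t=h_{B_t},\qquad M=\max_{[0,1]\times S^{n-1}}|\dot w_t/w_t|.$$
The constant $M$ is finite and does not depend on $q$.

Lemma 2 applies to this family. Indeed, $P_t(x)=\|x\|_t^q$ is a homogeneous polynomial in $x$ whose coefficients are smooth in $t$. Its Hessian
$$q(q-1)\int\langle x,u\rangle^{q-2}\,w_t(u)^{-q}\;u\otimes u\;d\sigma(u)$$
is positive definite for $x\neq0$, so $B_t$ is a smooth body. Its Gauss map $\nabla P_t/|\nabla P_t|$ is a diffeomorphism depending smoothly on $t$. By the implicit function theorem, the inverse map $x_t(u)$ is smooth in $(t,u)$, and so is $h_t(u)=\langle x_t(u),u\rangle$.

**Proposition.** *If (L) holds for all bodies, then $\mathcal DR\le nM^2/q$ on $(0,1)$.*

*Proof.* Fix $\tau\in(0,1)$. All $t$-derivatives below are taken at $\tau$. Put $r_t=w_t/w_\tau$, so that
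$$r_\tau\equiv1,\qquad \mathcal Dr=0,\qquad |\dot r|\le M.$$
By (1), each $x\in\partial B_\tau$ defines a probability measure on the sphere,
$$d\mu_x(u)=\Big(\frac{\langle x,u\rangle}{w_\tau(u)}\Big)^q\,d\sigma(u).$$
Let $\kappa$ be the cone measure of $B_\tau$, and set
$$A=\int_{\partial B_\tau}\operatorname{Var}_{\mu_x}(\dot r)\,d\kappa(x)\ \ge\ 0.$$
We bound $\mathcal DR$ in two ways.

*Through the radial function.* For $x\in\partial B_\tau$, definition (1) says that
$$\rho_t(x):=\frac1{\|x\|_t}=\Big(\int r_t^{-q}\,d\mu_x\Big)^{-1/q}.$$
Lemma 1 with $s=-q$ gives $|\dot\rho(x)|\le M$ and $\mathcal D\rho(x)=-(q+p)\operatorname{Var}_{\mu_x}(\dot r)$. By (2), we have $R(t)/R(\tau)=(\int\rho_t^n\,d\kappa)^{1/n}$. So Lemma 1 with $s=n$ gives
$$\mathcal DR=-(q+p)A+(n-p)\operatorname{Var}_\kappa(\dot\rho)\ \le\ -qA+nM^2. \tag{4}$$

*Through the support function.* For $x\in\partial B_\tau$, the vector
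$$\xi=\frac1q\nabla P_\tau(x)=\int\Big(\frac{\langle x,u\rangle}{w_\tau(u)}\Big)^{q-1}\frac{u}{w_\tau(u)}\,d\sigma(u)$$
is a positive multiple of the normal $\nu(x)$, and $h_\tau(\xi)=\langle x,\xi\rangle=1$. Let $q'=q/(q-1)$. For every $y\in\mathbb R^n$, Hölder's inequality gives
$$\langle y,\xi\rangle=\int\frac{\langle y,u\rangle}{w_t}\cdot r_t\Big(\frac{\langle x,u\rangle}{w_\tau}\Big)^{q-1}d\sigma\ \le\ \|y\|_t\,\Big(\int r_t^{q'}\,d\mu_x\Big)^{1/q'}.$$
Taking the maximum over $y\in B_t$, we get
$$h_t(\xi)\le\Big(\int r_t^{q'}\,d\mu_x\Big)^{1/q'}\quad\text{for all }t,\qquad\text{with equality at }t=\tau.$$
We may therefore apply $\mathcal D$ to both sides at $\tau$. Lemma 1 with $s=q'$ gives
$$\mathcal Dh_t(\nu(x))=\mathcal Dh_t(\xi)\le(q'-p)\operatorname{Var}_{\mu_x}(\dot r).$$
Integrating against $\kappa$ and using Lemma 2, we obtain
$$\mathcal DR\le(q'-p)A\ \le\ \frac q{q-1}\,A. \tag{5}$$

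Adding $q-1$ times (5) to (4) cancels $A$ and leaves $q\,\mathcal DR\le nM^2$. $\square$

**Proof that (L) implies (G).** As $q\to\infty$ through even integers, the norm (1) increases to $\max_u|\langle x,u\rangle|/w_t(u)$. Since $w_t$ is even, this limit is $\|x\|_{K_t}$. So the bodies $B_{t,q}$ decrease to $K_t$, and $|B_{t,q}|\to|K_t|$ for every $t\in[0,1]$.

The same monotonicity gives $R^p\le C_0:=\max_t|B_{t,2}|^{p/n}$ for all $q$. By the Proposition,
$$\frac{d^2}{dt^2}\,\phi(R)=R^p\,\mathcal DR\le\frac{C_0nM^2}{q}.$$
Hence the function
$$t\longmapsto\phi(|B_{t,q}|^{1/n})-\frac{C_0nM^2}{2q}\,t^2$$
is concave on $[0,1]$. Its pointwise limit $\phi(|K_t|^{1/n})$ is concave as well. Since $K_0=K$ and $K_1=L$, this proves (G). $\square$

## 4. Global implies local

Assume (G). By (F3), it suffices to prove (L) for smooth $K$ and $L$. Put
$$h_t=h_K\Big(1+pt\,\frac{h_L}{h_K}\Big)^{1/p}\quad\text{if }p>0,\qquad h_t=h_K\,e^{t\,h_L/h_K}\quad\text{if }p=0.$$
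Then $h_0=h_K$ and $\dot h_0=h_L$. Also $\phi(h_t)$ is affine in $t$, so $\mathcal Dh_t=0$.

By (F1), for small $|t|$ the function $h_t$ is the support function of a smooth body $B_t$, and $B_0=\frac12B_{-t}+_p\frac12B_t$. With $R(t)=|B_t|^{1/n}$, inequality (G) gives
$$\phi(R(t))+\phi(R(-t))\le2\,\phi(R(0)).$$
Hence $\mathcal DR(0)\le0$. By (3), $Q_K(h_L)=\mathcal DR(0)\le0$, which is (L). This completes the proof of the Theorem. $\square$
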